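# A short proof of Simon's gap conjecture by following one eigenvalue

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Ge and Li proved pinching theorems for closed minimal surfaces in spheres with $5/3\le |h|^2\le 9/5$. They later proved all of Simon's conjecture by comparing the ordered Laplace spectrum with that of the round sphere. We give a proof of both results in about a page. Starting from the eigenvalue $2$ of the coordinate functions, we produce a decreasing chain of eigenvalues that ends at $0$ and whose $m$-th step has length between $2m\min K$ and $2m\max K$. Adding up the steps proves the conjecture. The proof uses one commutation identity and Parseval's formula. It counts no eigenvalues and needs no complex geometry, min–max principle or unique continuation.

## 1. Introduction

Throughout, $M$ is a closed connected surface and $x:M\to\mathbb S^N\subset\mathbb R^{N+1}$ is a minimal immersion into the unit sphere. Let $K$ be the Gaussian curvature and $S=|h|^2$ the squared norm of the second fundamental form. The Gauss equation reads $S=2-2K$. Put

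$$\kappa_l=\frac{2}{l(l+1)},\qquad l=1,2,\dots$$

A suitably normalized orthogonal basis of the spherical harmonics of degree $l$ immerses the round sphere of curvature $\kappa_l$ minimally in $\mathbb S^{2l}$. This is *Calabi's 2-sphere* of curvature $\kappa_l$. As usual, $x$ is given the same name if it is congruent to this immersion, after lifting to the orientation cover when $M$ is not orientable.

Our target is the following theorem.

**Theorem A** (Ding–Ge–Li [4, Theorem 1.4]).

1. *If $\frac53\le S\le 1.7075$, then $S\equiv\frac53$ and $x$ is Calabi's 2-sphere with $K\equiv\frac16$.*
2. *If $\frac53\le S\le\frac95$ and $S\not\equiv\frac53$, then*
$$S_{\max}-S_{\min}\ \ge\ \frac{12S_{\min}(9-5S_{\min})(3S_{\min}-4)}{60S_{\min}(3S_{\min}-4)+5\left(\frac{19}{4}S_{\min}-\frac{9}{20}\right)^2}.$$
3. *If $1.7853\le S\le\frac95$, then $S\equiv\frac95$ and $x$ is Calabi's 2-sphere with $K\equiv\frac1{10}$.*

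### Previous results

Simon conjectured that $\kappa_{s+1}\le K\le\kappa_s$ forces $K\equiv\kappa_s$ or $K\equiv\kappa_{s+1}$. The cases $s=1,2$ are due to Benko–Kothe–Semmler–Simon [1] and Kozlowski–Simon [7]. Theorem A is a partial result for $s=3$. Its proof in [4] rests on the third-order Simons identities of [3], followed by a two-parameter estimate and numerical location of roots.

The best previous result is the proof of the whole conjecture by Ding, Ge and Li [5]. It is also the simplest previous route to Theorem A that I know. Lin, Wang and Xu [9] had used a ladder of line bundles to show that, for a metric on $S^2$ with $K\ge1$, the $i$-th Laplace eigenvalue is at least the round one, with rigidity in the case of equality. In [5] the opposite comparison and its rigidity are proved for $K\le1$. The two comparisons are then applied to the eigenvalue $2$.

### What is new

We give a direct proof of the following form of Simon's conjecture, which implies Theorem A at once.

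**Theorem B.** *If $K>0$, then there is an integer $l\ge1$ such that either $K\equiv\kappa_l$ or*
$$\min K<\kappa_l<\max K .$$

This statement is equivalent to the main theorem of [5]. The contribution here is the proof, which bypasses both comparison theorems and both rigidity theorems. It has two new points.

* We follow a single eigenvalue along the ladder and never ask for its position in the spectrum. One $L^2$ estimate then gives the upper and lower bounds together.
* The endpoint cases require a strict inequality only at the first step. That inequality is strict simply because $x$ is an immersion.

The tools themselves are known. The operator $D$ below is the raising operator of Guillemin and Kazhdan [6]. Identity (2) is the ladder identity of [9] in their notation, and the idea of applying the ladder to Simon's conjecture is from [5]. Lemma 1 is the classical residual bound for eigenvalues, associated with Krylov–Bogoliubov and Weinstein [12].

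### Results quoted

Besides the structure equations of a surface, we use three classical facts.

* **Minimality** (Takahashi [11]). The coordinate functions of $x$ satisfy $-\Delta f=2f$.
* **The spectral theorem** [8, Chapter III, §5]. A formally self-adjoint elliptic operator of positive order on a closed manifold has finite-dimensional eigenspaces consisting of smooth functions, and $L^2$ is their orthogonal Hilbert sum.
* **Calabi's theorem** [2]. An isometric minimal immersion of a round 2-sphere of curvature $\kappa_l$ into $\mathbb S^N$ is congruent to Calabi's 2-sphere in a totally geodesic $\mathbb S^{2l}$.

As in [4] and [5], Calabi's theorem serves only to identify the surface after $K$ has been shown to be constant.

## 2. Proof of Theorem B

Passing to a double cover if necessary, we may assume that $M$ is oriented. Put $a=\min K>0$ and $b=\max K$.

### The raising operator

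Let $P$ be the circle bundle of oriented orthonormal frames $(e_1,e_2)$ of $M$. We regard functions on $M$ as functions on $P$. The closed 3-manifold $P$ carries the canonical coframe $\omega_1,\omega_2,\omega_{12}$, which satisfies the structure equations [10, Chapter 7]

$$d\omega_1=\omega_{12}\wedge\omega_2,\qquad d\omega_2=-\omega_{12}\wedge\omega_1,\qquad d\omega_{12}=-K\,\omega_1\wedge\omega_2 .$$

Hence the dual vector fields $X,Y,V$ satisfy

$$[V,X]=Y,\qquad [V,Y]=-X,\qquad [X,Y]=KV. \tag{1}$$

The wedge product of any two forms of the coframe is closed. So $X,Y,V$ preserve the volume form $\omega_1\wedge\omega_2\wedge\omega_{12}$, and are skew-symmetric on $C^\infty(P,\mathbb C)$ for the corresponding $L^2$ product. Define

$$D=X-iY,\qquad D^*=-X-iY,\qquad A=D^*D,$$

$$E_m=\{u\in C^\infty(P,\mathbb C): Vu=imu\},\qquad m=0,1,2,\dots$$

Here $D^*$ is the formal adjoint of $D$. Thus $\langle Au,u\rangle=\|Du\|^2$, and **every eigenvalue of $A$ is nonnegative**.

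By (1), $[V,D]=iD$ and $[V,D^*]=-iD^*$. So $D$ maps $E_{m-1}$ into $E_m$, and $A$ commutes with $V$. Again by (1),

$$A=-X^2-Y^2+iKV,\qquad DD^*=-X^2-Y^2-iKV .$$

Subtracting gives

$$DD^*=A+2mK\quad\text{on }E_m. \tag{2}$$

The space $E_0$ consists of the functions on $M$. The integral curves of $X$ and $Y$ project to the geodesics with velocities $e_1$ and $e_2$. Therefore, for real $f\in E_0$,

$$Af=-\Delta f,\qquad |Df|=|\nabla f|. \tag{3}$$

**Lemma 1.** *Let $0\ne u\in E_m$ and $c\in\mathbb R$. Then $A$ has an eigenvalue $\mu$ on $E_m$ with*
$$|\mu-c|\,\|u\|\le\|(A-c)u\| .$$

*Proof.* The operator $A-V^2=-X^2-Y^2-V^2+iKV$ is elliptic and formally self-adjoint on $P$, and it commutes with $V$. Diagonalize $V$ on each of its eigenspaces. This gives an orthonormal basis of $L^2(P)$ made of smooth joint eigenfunctions of $A$ and $V$.

The expansion $u=\sum_j u_j\varphi_j$ in this basis involves only elements $\varphi_j\in E_m$. If $A\varphi_j=\mu_j\varphi_j$, Parseval's formula gives

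$$\frac{\|(A-c)u\|^2}{\|u\|^2}=\frac{\sum_j(\mu_j-c)^2|u_j|^2}{\sum_j|u_j|^2}.$$

At least one of the numbers $(\mu_j-c)^2$ is at most this weighted average. ∎

### One step

**Lemma 2.** *Let $m\ge1$, and let $0\neq f\in E_{m-1}$ satisfy $Af=\lambda f$ with $\lambda>0$. Then $A$ has an eigenvalue $\mu$ on $E_m$ with*
$$2ma\le\lambda-\mu\le 2mb .$$
*If $Df\ne0$ at some point where $a<K<b$, both inequalities can be taken strict.*

*Proof.* Put $u=Df\in E_m$. Then $\|u\|^2=\lambda\|f\|^2>0$ and $DD^*u=DAf=\lambda u$. By (2), $Au=(\lambda-2mK)u$. With $c=\lambda-m(a+b)$, this reads

$$(A-c)u=m(a+b-2K)\,u .$$

Now $|a+b-2K|\le b-a$, with strict inequality wherever $a<K<b$. Hence

$$\|(A-c)u\|\le m(b-a)\,\|u\|.$$

By continuity, this is strict if $u\ne0$ at a point where $a<K<b$. Lemma 1 gives an eigenvalue $\mu$ on $E_m$ with

$$|\lambda-\mu-m(a+b)|\le m(b-a),$$

again strictly in that case. This is the assertion. ∎

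### Adding up the steps

Choose a point $p\in M$. If $K$ is not constant, choose it so that $a<K(p)<b$, which is possible because $M$ is connected. Since $x$ is an immersion, some coordinate function $f$ has $\nabla f(p)\ne0$. By minimality and (3), $Af=2f$, and $Df\ne0$ on the fibre over $p$.

Put $\lambda_0=2$. As long as $\lambda_{m-1}>0$, apply Lemma 2 to an eigenfunction in $E_{m-1}$ with eigenvalue $\lambda_{m-1}$, using $f$ when $m=1$. We obtain an eigenvalue $\lambda_m\ge0$ of $A$ on $E_m$ with

$$2ma\le\lambda_{m-1}-\lambda_m\le2mb. \tag{4}$$

Each step lowers the eigenvalue by at least $2a>0$, so the process stops. Thus $\lambda_l=0$ for some $l\ge1$. Summing (4) over $m=1,\dots,l$ gives

$$l(l+1)\,a\le2\le l(l+1)\,b,\qquad\text{that is,}\qquad a\le\kappa_l\le b .$$

If $K$ is constant, then $K\equiv\kappa_l$. Otherwise both inequalities in (4) are strict for $m=1$, by the choice of $p$ and $f$. Hence $a<\kappa_l<b$. This proves Theorem B. ∎

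## 3. Simon's conjecture and Theorem A

**Corollary C.** *If $\kappa_{s+1}\le K\le\kappa_s$ for an integer $s\ge1$, then $K\equiv\kappa_s$ or $K\equiv\kappa_{s+1}$, and $x$ is Calabi's 2-sphere of that curvature.*

*Proof.* No $\kappa_l$ lies strictly between $\kappa_{s+1}$ and $\kappa_s$. So Theorem B gives $K\equiv\kappa_l$ with $l\in\{s,s+1\}$. A closed oriented surface of constant positive curvature is a round sphere. Calabi's theorem therefore applies to $M$ or to its orientation cover. ∎

*Proof of Theorem A.* In all three parts we have $\frac53\le S\le\frac95$, that is,

$$\kappa_4=\tfrac1{10}\le K\le\tfrac16=\kappa_3 .$$

By Corollary C, $x$ is Calabi's 2-sphere, and either $S\equiv\frac53$ with $K\equiv\frac16$, or $S\equiv\frac95$ with $K\equiv\frac1{10}$.

The hypothesis of part 1 excludes the second case, and that of part 3 excludes the first. In part 2 we must have $S\equiv\frac95$, so both sides of the inequality are zero. ∎

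## 4. Comparison with the earlier proofs

The proof above uses no lemma from [3], [4], [5] or [9].

Unlike [4], it never differentiates the second fundamental form. It involves no normal curvature, Simons identities or numerical work.

With [5] it shares identity (2), the spectral theorem, and the theorems of Takahashi and Calabi. The other main ingredients of [5] are removed or replaced as follows.

| Ingredient of [5] | In this proof |
|---|---|
| Uniformization, and identification of the ladder with $\bar\partial$ on $\mathcal O(2m)$ | Not needed |
| Kernel dimension $2m+1$ and vanishing cokernel, from Dolbeault–Hodge theory and Serre duality | Not needed |
| Pairing of the spectra of $D^*D$ and $DD^*$, with multiplicities and index shifts | The equation $DD^*(Df)=\lambda\,Df$ |
| Closed quadratic forms and min–max, giving two ordered comparison theorems | Parseval's formula for one smooth function |
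| Two rigidity statements, and unique continuation | $\nabla f(p)\neq0$ at one point |
| The round spectrum with its multiplicities | $2+4+\dots+2l=l(l+1)$ |

The argument does not recover the index-by-index eigenvalue comparisons of [5] and [9], which are of independent interest. It shows that neither Theorem A nor Simon's conjecture requires them.
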